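\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}
\title[On multiple SLE for the random-cluster model]
{On multiple SLE for the critical random-cluster model with $1\le q\le4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

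\begin{abstract}
For every $q\in[1,4]$, we prove that any number of interfaces in the critical
random-cluster model on $\Z^2$ converge jointly to a multiple SLE, for every
external wiring of the boundary arcs. We identify its partition function and the
limits of all connection probabilities. For $q<4$ this proves conjectures of
Feng, Peltola and Wu that were established for $q=2$. The proof starts from the
recent convergence theorem for one interface in a Jordan domain, which we first
extend to Carath\'eodory approximations of domains with locally connected
boundary.
\end{abstract}
\maketitle

\section{Introduction}

Consider the critical random-cluster model with cluster weight $q$ in a simply
connected domain whose boundary is divided into $2n$ arcs, alternately wired and
free. The division points are joined in pairs by $n$ interfaces. Following
Bauer, Bernard and Kyt\"ol\"a \cite{BBK}, one expects these curves to converge
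to a multiple SLE$_\kappa$, where
\[
\kappa=\frac{4\pi}{\arccos(-\sqrt q/2)} .
\]
The limit should be encoded by one function of the marked points, the
\emph{partition function}, whose logarithmic derivatives give the drifts of the
driving processes. This function depends on how the wired arcs are connected to
each other outside the domain.

For the FK--Ising model, $q=2$, the picture is complete. One interface was
treated in \cite{CDHKS}, and two in \cite{CS,KShyp}. Izyurov \cite{Izy} proved
convergence for all $n$ when the wired arcs are wired together, and found the
partition function. Feng, Peltola and Wu \cite{FPW} extended this to all planar
wirings and identified the connection probabilities. The proofs rest on discrete
holomorphic fermions. In \cite[Section 1.2]{FPW}, the same authors conjectured
the corresponding statements for all $q\in[1,4)$, with Coulomb gas integrals as
partition functions; the formula for the probabilities goes back to \cite{FSKZ}.

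For a single interface, the restriction to $q=2$ has recently been removed.

\begin{thm}[{\cite[Theorem 1.1(i)]{OA}}]\label{thm:input}
Let $q\in[1,4]$. Consider simple closed polygons in $\delta\Z^2$ with two marked
vertices. Suppose that, parametrized with the marks at times $0$ and $1/2$, they
converge uniformly to a parametrization of the boundary of a bounded Jordan
domain. Take the critical random-cluster model on the edges in the closed region
bounded by the polygon, with one marked arc wired and the other free. Then its
interface converges in law to chordal SLE$_\kappa$, in the uniform metric on
curves modulo reparametrization.
\end{thm}

We call sequences of this kind \emph{regular}. Theorem \ref{thm:input} comes from
a preprint, and it is the only result from 2026 that we use. See also
\cite{ADHLM} for the convergence of loops at $q=4$. For $q<4$, the proof in
\cite{OA} passes through a crossing formula for four marked points, which
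includes Cardy's formula at $q=1$.

Two obstacles separate Theorem \ref{thm:input} from the general case. First,
removing an interface leaves a domain that is not regular. Second, Beffara,
Peltola and Wu \cite{BPW} showed that, for $q<4$, one-curve convergence in such
domains gives the limit of the curves \emph{conditioned on their link pattern},
but this does not give the probabilities of the patterns. For $q=2$, these were
obtained with the help of the fermionic observable. The present paper overcomes
both obstacles without using any observable.

Let $\LP_n$ be the set of planar pairings of $\{1,\dots,2n\}$. For
$\alpha\in\LP_n$, let $\pi(\alpha)$ be the partition of the $n$ wired arcs into
clusters when the interfaces form the pattern $\alpha$. We write $|\pi|$ for the
number of blocks of a partition, and $\vee$ for the join. Let $\cZ_\alpha$ and
$\QQ_\alpha$ be the pure partition function and the law of the global multiple
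SLE$_\kappa$ with pattern $\alpha$. Precise definitions are given in Section
\ref{sec:model}.

\begin{thm}\label{thm:main}
Let $q\in[1,4]$ and $n\ge1$, and let $\xi$ be any partition, planar or not, of
the $n$ wired arcs. Let $\Omega$ be a bounded simply connected domain with
locally connected boundary and $2n$ marked prime ends, which a conformal map onto
$\HH$ sends to $x_1<\dots<x_{2n}$. Put
\begin{equation}\label{eq:Z}
Z_\xi=\sum_{\alpha\in\LP_n}q^{|\pi(\alpha)\vee\xi|-\frac12|\pi(\alpha)|}\,\cZ_\alpha .
\end{equation}
Let discrete polygons $D^\delta$ converge to $\Omega$ in the sense of
Carath\'eodory, and consider the critical model in $D^\delta$ with external
wiring $\xi$.
\begin{enumerate}
\item The link pattern $\vartheta$ of the interfaces satisfies
\begin{equation}\label{eq:prob}
\lim_{\delta\to0}\PP^\xi_{D^\delta}(\vartheta=\alpha)
=q^{|\pi(\alpha)\vee\xi|-\frac12|\pi(\alpha)|}\,
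\frac{\cZ_\alpha(x_1,\dots,x_{2n})}{Z_\xi(x_1,\dots,x_{2n})}.
\end{equation}
\item If the approximation is close at the marked points, then the $n$ interfaces
converge jointly in law, in the uniform metric, to the multiple SLE$_\kappa$ with
partition function $Z_\xi$. This is the mixture of the measures $\QQ_\alpha$ with
the weights \eqref{eq:prob}.
\end{enumerate}
\end{thm}

Closeness, defined in Section \ref{sec:model}, only prevents a marked point from
sitting in a deep fjord that disappears in the limit. It is assumed in
\cite{FPW}, and an assumption with the same purpose is made in \cite{Izy}.

\begin{cor}\label{cor:FPW}
In the setting of Theorem \ref{thm:main}(2), consider the limit of the interface
from the $i$-th marked point, mapped to $\HH$. Until it swallows another marked
point, it is the Loewner chain driven by
\[
dW_t=\sqrt\kappa\,dB_t+\kappa\,\pa_i\log
Z_\xi\big(g_t(x_1),\dots,W_t,\dots,g_t(x_{2n})\big)\,dt .
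\]
If $q<4$ and $\xi$ is planar, with exterior link pattern $\beta$, then $Z_\xi$ is
a constant multiple of the Coulomb gas integral
\[
\prod_{i<j}(x_j-x_i)^{\frac2\kappa}\int\!\cdots\!\int
\prod_{r<s}(u_s-u_r)^{\frac8\kappa}\prod_{i,r}(u_r-x_i)^{-\frac4\kappa}\,
du_1\cdots du_n
\]
over disjoint contours in $\HH$ that follow the links of $\beta$. In particular,
the conjectures of \cite{FPW} hold for all $q\in[1,4)$.
\end{cor}

\begin{proof}
Under $\QQ_\alpha$, the density of a stopped initial segment with respect to the
chain driven by $\sqrt\kappa B_t$ is
\[
\prod_{k\ne i}g_t'(x_k)^{h}\,
\frac{\cZ_\alpha(g_t(x_1),\dots,W_t,\dots,g_t(x_{2n}))}{\cZ_\alpha(x_1,\dots,x_{2n})},
\qquad h=\frac{6-\kappa}{2\kappa};
\]
see \cite{PW,Wu,AHSY}. Averaging with the weights \eqref{eq:prob} replaces
$\cZ_\alpha$ by $Z_\xi$, and Girsanov's theorem gives the drift. For planar $\xi$,
Euler's formula shows that $\alpha$ and $\beta$ form
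$\ell(\alpha,\beta)=2|\pi(\alpha)\vee\xi|-|\pi(\alpha)|-|\xi|+n$ loops. So $Z_\xi$
is proportional to $\sum_\alpha\sqrt q^{\,\ell(\alpha,\beta)}\cZ_\alpha$. This sum
is the normalized integral, by \cite[Proposition 1.10]{FPW}.
\end{proof}

For $q=2$ and $\xi$ a single block, $Z_\xi$ is proportional to the function of
\cite{Izy}, by \cite[Corollary 2.8]{FPW}. For $q=4$, the functions $\cZ_\alpha$
are explicit and algebraic \cite{PW}.

The proof has two parts. The first removes the regularity assumption from Theorem
\ref{thm:input}. Comparison with smooth domains does not suffice, because a slit
cannot be approximated from outside. Instead, we cut the boundary into small
pieces, enlarge each piece on its own sheet, and then shrink it to a domain that
fits in the plane again. The effect of each replacement is bounded by a ratio of
two one-curve probabilities. The second part is a lattice version of the cascade
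relation of \cite{PW,Wu}. Together with duality, it determines all the
probabilities up to one constant, which appears at $n=2$. The FKG inequality gives
a bound on this constant that becomes sharp in a degenerating quad, and duality
gives the opposite bound. The resulting value is the one found for CLE by Miller
and Werner \cite{MW}, and for $q<4$ on the lattice in \cite{OA}.

Several of our tools are variants of known ones. Lemma \ref{lem:rsw} is related to
\cite{KS,DMT}, Lemma \ref{lem:marked} to the collar estimates of
\cite[Section 2]{OA}, and Lemma \ref{lem:fjord} to Karrila's theorem \cite{Kar}.
The use of crossing estimates to turn a near-connection into a connection is
classical in percolation, and it also drives the induction in \cite{Izy}.

We fall short of the full range $q\in(0,4]$. For $q<1$, convergence of one
interface in smooth domains is proved in \cite{OAbelow}, and we expect
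\eqref{eq:prob} to persist, but almost every step below uses the FKG inequality.
Also, like \cite{FPW} and unlike \cite{Izy}, we assume that $\pa\Omega$ is locally
connected.

Section \ref{sec:model} fixes the notation and collects the facts that we quote.
Section \ref{sec:crossing} contains the crossing estimates. In Section
\ref{sec:one}, we treat one interface in a rough domain. Section
\ref{sec:cascade} sets up the induction on $n$, and Section \ref{sec:proof}
completes it.

\section{The random-cluster model}\label{sec:model}

A \emph{discrete polygon} is a bounded simply connected domain $D$ whose boundary
consists of arcs $A_1,\dots,A_{2n}$, in counterclockwise order. The boundary may
touch itself or run along both sides of a slit. The odd arcs are paths in
$\delta\Z^2$ and are called \emph{wired}. The even arcs are paths in the dual
lattice and are called \emph{free}. The arcs $A_{i-1}$ and $A_i$ are joined by a
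segment from a vertex to an adjacent dual vertex, whose midpoint is the marked
point $b^{(i,\delta)}$. We also allow $n=0$, with a single free arc.

The edges of $D$ are the lattice edges with midpoint in $D$. The measure $\PP_D$
gives a set $\omega$ of open edges the weight $\sqrt q^{\,|\omega|}q^{k(\omega)}$,
where $k(\omega)$ counts the clusters after each wired arc is contracted to a
vertex. The $n$ \emph{interfaces} are the medial paths between marked points that
separate open edges from dual-open ones. We regard them as curves modulo
reparametrization; their orientation plays no role, since SLE$_\kappa$ is
reversible. The measure $\PP^\xi_D$ also identifies the arcs within each block of
$\xi$, so that
\begin{equation}\label{eq:reweight}
\PP_D^\xi(\omega)\ \propto\ q^{|\pi(\vartheta)\vee\xi|-|\pi(\vartheta)|}\,\PP_D(\omega).
\end{equation}
Exchanging the two lattices turns $D$ into a polygon $D^*$. If $\xi$ is a single
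block, the dual of $\PP^\xi_D$ is $\PP_{D^*}$. The partition of the free arcs into
dual clusters has $n+1-|\pi(\vartheta)|$ blocks. Each statement below about open
paths and free arcs has a dual version, which we use freely.

We use the domain Markov property, the FKG lattice condition, and monotonicity in
the graph and in the boundary conditions \cite{Gri}. We also use the
Russo--Seymour--Welsh (RSW) bound of \cite{DST}, valid for all $q\in[1,4]$: an
annulus with radii $r\ge\delta$ and $3r$ is crossed by an open path with
probability at most $1-c_0$, under any boundary conditions. Here $c_0>0$ depends
only on $q$.

For a set $K$ of edges, we also write $K$ for the event that all these edges are
closed. Revealing the clusters that meet $K$ in a monotone coupling gives the
following standard fact.
\begin{equation}\label{eq:closing}
\parbox{0.85\textwidth}{The measures $\PP_D$ and $\PP_D(\,\cdot\mid K)$ can be
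coupled so that the wired arcs have the same clusters, unless in the first
configuration an open path joins $K$ to a wired arc.}
\end{equation}
For odd $k$, let $N_k$ be the event that all edges with an endpoint on $A_k$ are
closed. For even $k$, let $N_k$ be the event that all edges whose duals have an
endpoint on $A_k$ are open. Conditioning on $N_k$ merges $A_{k-1},A_k,A_{k+1}$
into one arc. We denote the main component of the result by $D|N_k$.

Limit domains $\Omega$ are always bounded and simply connected, with locally
connected boundary. Thus a conformal map $f:\D\to\Omega$ extends continuously to
$\overline\D$. We say that $D^\delta$ \emph{converges} to $\Omega$ if there are
conformal maps $f_\delta:\D\to D^\delta$ that tend to $f$ locally uniformly, and
the images of the marked points under $\varphi_\delta=f_\delta^{-1}$ tend to
distinct points $y_1,\dots,y_{2n}$. Conditioning on $N_k$ does not change the
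limit domain. The approximation is \emph{close} if, for each $i$ and $\eta>0$,
there is a point $z\in\Omega$ that for all small $\delta$ is joined to
$b^{(i,\delta)}$ by a path in $D^\delta\cap B(f(y_i),\eta)$.

Unless we say ``Euclidean'', distances, neighborhoods and half-annuli in
$D^\delta$ are measured in $\D$, through $\varphi_\delta$. By Beurling's estimate,
a connected subset of $D^\delta$ of small Euclidean diameter has small diameter,
uniformly in $\delta$. In particular, edges have diameter $o(1)$, and we tacitly
replace curves by nearby lattice paths. If two convergent sequences agree near a
boundary arc, then by reflection the transition maps between their coordinates
converge uniformly near that arc.

We now list the facts that we need about the continuum. The functions
$\cZ_\alpha$ are positive and conformally covariant, with weight
$h=(6-\kappa)/(2\kappa)$ at each marked point. To compare $\Omega$ with subdomains
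that agree with it near the marked points, we first map $\Omega$ to $\HH$. We
write $H_j$ for the one-curve function of the endpoints of $A_j$; in $\HH$, it is
$|x_{j+1}-x_j|^{-2h}$, with indices modulo $2n$.

Suppose that $\alpha$ contains the link $\{j,j+1\}$, and let $\gamma$ be the
chordal SLE$_\kappa$ between these points. Let $\Omega_i$ be the components of
$\Omega\setminus\gamma$ that carry the other marked points, and let $\alpha_i$ be
the patterns induced there. The \emph{cascade relation} states that
\begin{equation}\label{eq:cascade}
\cZ_\alpha(\Omega)=H_j(\Omega)\,\E\Big[\prod_i\cZ_{\alpha_i}(\Omega_i)\Big],
\end{equation}
where the product is zero if $\gamma$ separates two linked points. Under
$\QQ_\alpha$, the law of $\gamma$ is the SLE law weighted by this product. Given
$\gamma$, the other curves are sampled independently from the measures
$\QQ_{\alpha_i}$ in the domains $\Omega_i$. See \cite{PW} for $\kappa=4$ and
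\cite{Wu,Zhan,AHSY} for $\kappa\in(4,6]$.

For $n=2$, write $\alpha=\{\{1,2\},\{3,4\}\}$ and $\alpha^*=\{\{2,3\},\{4,1\}\}$.
Then
\begin{equation}\label{eq:four}
\cZ_\alpha=H_1H_3\,g(1-z),\qquad \cZ_{\alpha^*}=H_2H_4\,g(z),\qquad
g(z)=z^{2/\kappa}\frac{F(z)}{F(1)},
\end{equation}
where $F={}_2F_1(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot)$ and
$z=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}$.

Finally, let $n=1$, and let $\Omega'\subset\Omega$ agree with $\Omega$ near the
closed arc $A_1$. On curves that stay in a small neighborhood of $A_1$, the law of
SLE$_\kappa$ in $\Omega'$ has density
\begin{equation}\label{eq:perturb}
\frac{H_1(\Omega)}{H_1(\Omega')}\,
\exp\big(c_\kappa\,m(\gamma,\Omega\setminus\Omega')\big)
\end{equation}
with respect to the law in $\Omega$. Here $c_\kappa$ is a constant, and $m$ is the
Brownian loop measure of the loops in $\Omega$ that meet both sets; see
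\cite[Sections 5 and 7]{LSW} and \cite{Dub}.

\section{Crossing estimates}\label{sec:crossing}

A \emph{quad} is a simply connected domain with two disjoint boundary arcs, its
\emph{ends}. A set $\Lambda$ of edges in a quad is \emph{sealed} if, under the
conditioning in force, it is attached to wired arcs and to other possibly open
edges only at the ends. The next lemma uses only the bulk RSW bound, and so it
covers $q=4$.

\begin{lem}\label{lem:rsw}
For each $\ell>0$, there is $c(\ell)>0$ with the following property. Let $Q$ be a
quad whose ends are at extremal distance $\ell$, and let $d$ be the Euclidean
distance from its conformal center to $\pa Q$. Suppose that
$\delta\le c(\ell)d$ and that $\Lambda$ is sealed. Then, given any configuration
outside $\Lambda$, the probability that an open path in $\Lambda$ joins the ends
is at most $1-c(\ell)$.
\end{lem}

\begin{proof}
Distances in this proof are Euclidean, and constants depend on $\ell$. Identify
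$Q$ conformally with a rectangle, and let $\zeta$ be its center. Brownian motion
from $\zeta$ hits a given lateral side without leaving the middle third with
probability bounded below. By Beurling's estimate, it leaves $B(\zeta,Md)$ before
leaving $Q$ with probability $O(M^{-1/2})$. So for a large constant $M$, there is a
path $\Gamma\subset B(\zeta,Md)$ in the middle third that joins the two sides. A
connected set that joins the middle third to an end is hit by the Brownian motion
with probability bounded below. By Beurling's estimate again, its diameter exceeds
$8r$, where $r$ is a small constant multiple of $d$.

Cover $\Gamma$ by a bounded number of balls $B(w,r)$. The components of
$B(w,4r)\cap Q$ that meet $\Gamma$ do not reach the ends. By RSW and monotonicity,
with probability at least $c_0$, they contain no open path of $\Lambda$ from
$B(w,r)$ to $\pa B(w,3r)$. By FKG, this holds for all the balls at once with
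probability bounded below. Every path between the ends meets $\Gamma$, so then none
of them is open.
\end{proof}

For quads of fixed shape in the coordinates $\varphi_\delta$, the condition on the
mesh holds once $\delta$ is small. Using dyadic scales, we get constants $C,c>0$,
depending only on $q$, such that for fixed $r<R$ and small $\delta$,
\begin{equation}\label{eq:arm}
\parbox{0.85\textwidth}{a sealed subset of a half-annulus with radii $r$ and $R$,
centered on $\pa\D$, is crossed by an open path with conditional probability at
most $C(r/R)^c$.}
\end{equation}
By RSW, the same holds for Euclidean annuli. We also note that the number of
distinct crossing clusters in a sealed set has a geometric tail. Indeed, after one
such cluster is revealed, the remaining edges are still sealed.

\begin{lem}\label{lem:marked}
Let $D^\delta$ converge, let $y$ be a marked point, and let $0<\theta<r$ be small.
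Condition on two arbitrary configurations in the $\theta$-neighborhood of $y$. For
small $\delta$, the two measures can be coupled so that the following holds with
probability at least $1-C(\theta/r)^c$. The configurations agree outside the
$r$-neighborhood of $y$, and the edges inside it induce the same connections among
the outer vertices and the adjacent wired arc.
\end{lem}

\begin{proof}
Use half-plane coordinates, rescaled as needed, in which $y=0$ and the free arc
lies on the positive axis. Let $X$ and $X'$ be the sets of edges in $\{|z|<1\}$ and
$\{|z|>2\}$. We first show that the laws on $X'$, given any two configurations on
$X$, have bounded mutual densities.

For configurations $u\le u'$ on $X$, the ratio $\PP(u'\mid v)/\PP(u\mid v)$ is
increasing in the configuration $v$ on $X'$, by the lattice condition. Let
$\Delta(u,u')$ be the logarithm of its value at $v=1$ (all open) divided by its
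value at $v=0$ (all closed). This quantity is nonnegative and additive along
chains. So it suffices to bound $\Delta(0,1)=\Delta(0,u_*)+\Delta(u_*,1)$, where
$u_*$ is open exactly on $X_*=\{\frac12<|z|<1,\ 0<\arg z<\frac\pi2\}$.

Condition on $u_*$ and $v=1$. Regard $\{1<|z|<2\}$ as a quad with one end on $X_*$
and the other on $\{|z|=2\}\cup[-2,-1]$. It is sealed. By Lemma \ref{lem:rsw}, with
probability at least $c$, the clusters of $X'$ and of the wired arc do not reach
$X_*$. Given these clusters, the remaining graph is free. In it, the odds of $0$
against $u_*$ are at least their value for $v=0$. Averaging gives
$\Delta(0,u_*)\le\log(1/c)$.

Similarly, given $u_*$ and $v=0$, with probability at least $c$ an open path in
$\{1<|z|<2\}$ joins $X_*$ to the wired arc. Given the outermost such path, the
inner region is attached to the rest through a single cluster. So the odds of $1$
against $u_*$ are at least their value for $v=1$, and
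$\Delta(u_*,1)\le\log(1/c)$.

Next, reveal the cluster of the wired arc within the band $\{2<|z|<4\}$. The rest
of the band is sealed. Hence, with probability at least $c$, no other cluster
crosses the band. On this event, the connections induced at radius $4$ do not
depend on the edges in $\{|z|<2\}$. By the density bound, the two configurations
can be made to agree on the band and to satisfy this event with probability bounded
below. After a success, we continue with identical configurations. After a failure,
we try again at the next scale.
\end{proof}

\begin{lem}\label{lem:fjord}
Let $n=1$, and let $D^\delta$ be a close approximation of $\Omega$. For every
$\eta>0$, the probability that the interface visits
\[
F_\eta=\{z\in D^\delta:\ |z-f(\varphi_\delta(z))|>\eta\}
\]
tends to zero.
\end{lem}

\begin{proof}
Fix $\eta'\ll\eta$. Let $S$ be the union of three things: short paths from the
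marked points, given by closeness; the set $f_\delta((1-\rho)\overline\D)$, with
$\rho$ so small that it contains their endpoints; and the straight segments from
finitely many densely spaced points of $f_\delta((1-\rho)\pa\D)$ to their nearest
points of $\pa D^\delta$. Since $f$ is continuous on $\overline\D$, the segments are
short. By Beurling's estimate, the paths and the segments also have small images
in $\D$. We can therefore arrange that, for small $\delta$, the set $S$ avoids
$F_{\eta'}$, and each component $B$ of $D^\delta\setminus S$ has an image under
$f\circ\varphi_\delta$ of diameter at most $\eta'$. Each $B$ touches at most one
boundary arc, and $\pa B\cap D^\delta$ lies within Euclidean distance $2\eta'$ of a
point $c_B\in\overline\Omega$. From now on, distances are Euclidean.

By duality, it suffices to consider components $B$ that do not touch the wired
arc. If the interface visits $F_\eta\cap B$, then $B$ contains an open path from
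distance $3\eta'$ to distance $\eta/2$ from $c_B$. Let $E_B$ be the event that $B$
contains an open path from distance $\eta/4$ to distance $\eta/2$. Given $E_B$, an
open path in $B$ from $3\eta'$ to $\eta/8$ has probability at most
$C(\eta'/\eta)^c$.

The event $E_B$ forces a crossing, within $B$, of an annulus with radii $\eta/50$
and $\eta/20$ that avoids $\pa B\cap D^\delta$. This annulus can be taken from a
finite family that depends only on $\eta$ and $\Omega$. For a fixed annulus, its
intersections with the relevant components form a sealed set, and different
components give different crossing clusters. Hence $\sum_B\PP(E_B)\le C(\eta)$. The
probability in question is thus at most $C(\eta)(\eta'/\eta)^c$ for small $\delta$,
and $\eta'$ is arbitrary.
\end{proof}

\section{One interface in a rough domain}\label{sec:one}

We begin with an inequality that bounds the effect of closing edges on all distant
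events, including those of exponentially small probability.

\begin{lem}\label{lem:distort}
Let $V$ be a finite graph, $\sigma$ a set of its vertices, and $K$ a set of its
edges. Let $\cD$ be an event determined by the cluster of $\sigma$, on which this
cluster contains no edge of $K$. Let $\PP^1$ be the measure on $V$ with $\sigma$
wired. Glue any graph to $V$ along $\sigma$, and let $\PP$ be the measure on the
union. Then, for every nonempty event $B$ that depends on the added edges,
\[
\Big|\log\frac{\PP(B\mid K)}{\PP(B)}\Big|\le\log\frac{\PP^1(\cD\mid K)}{\PP^1(\cD)} .
\]
\end{lem}

\begin{proof}
Let $\PP^0$ be the free measure on $V$. The ratio on the left equals
$\PP(K\mid B)/\PP(K)$, and both of these probabilities lie between $\PP^1(K)$ and
$\PP^0(K)$. Given the cluster of $\sigma$, the rest of $V$ is a free subgraph.
Therefore $\PP^0(K)\le\PP^1(K\mid\cD)=\PP^1(K)\,\PP^1(\cD\mid K)/\PP^1(\cD)$.
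\end{proof}

Combining this with \eqref{eq:arm}, we get the following.
\begin{equation}\label{eq:tiny}
\parbox{0.85\textwidth}{Closing the $\theta$-neighborhood of an inner point of a
free arc changes the probability of any event outside a fixed neighborhood of that
point by a factor $1+O(\theta^c)$.}
\end{equation}
To close a thin layer along a whole arc, we need more than crossing estimates.

\begin{defn}
A \emph{cap} is a bounded simply connected domain $V$ with the following data. The
\emph{top} $T$ is a compact boundary arc, near which $\pa V$ is piecewise smooth and
has $V$ on one side only. The \emph{lid} $\sigma$ is a subarc in the interior of
$T$. Finally, $\mu$ is a smooth cross-cut that separates $\sigma$ from
$\pa V\setminus T$ and has its endpoints in the interior of $T$. A \emph{discrete
cap} is a sequence $V^\delta\to V$, wired on the lid and free elsewhere, that
coincides near $T$ with a regular sequence.
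\end{defn}

Let $p(V^\delta)$ be the probability that the cluster of the lid does not reach
$\mu$. Let $p(V)>0$ be the probability that the SLE$_\kappa$ between the endpoints of
the lid does not reach $\mu$. Almost surely, SLE crosses $\mu$ if it touches it. So
$p(V)$ is continuous under Carath\'eodory convergence of caps with a common top, and
Theorem \ref{thm:input} gives $p(V^\delta)\to p(V)$ for regular sequences. The top
can always be shortened slightly, and we do so without comment.

\begin{prop}\label{prop:cap}
For every discrete cap, $p(V^\delta)\to p(V)$.
\end{prop}

\begin{proof}
Closing edges increases $p$. Exhausting $V$ by Jordan caps with the same top
therefore gives $\limsup p(V^\delta)\le p(V)$. We prove the opposite bound in three
steps, with $f$ uniformizing $V$.

\emph{Small caps.} Divide the arc of $\pa\D$ complementary to the top into short arcs
by points $w_0,\dots,w_m$. Let $B_i$ be the closed $\theta$-neighborhood of $w_i$,
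with $\theta$ so small that $m\theta^c$ is small. Join $B_{i-1}$ to $B_i$ by an arc
at depth $\theta/2$, and let $V_i$ be the image under $f$ of the thin region between
this arc and $\pa\D$. Then $V_i$ is a cap of small Euclidean diameter. Its lid is the
image of the joining arc, and its top also contains adjacent pieces of
$f(\pa B_{i-1})$ and $f(\pa B_i)$.

Let $O_i$ be the unbounded component of $\C\setminus\overline{V_i}$. Let $V_i^*$ be
the component of $\C\setminus\overline{O_i}$ that contains $V_i$. The set
$V\setminus\overline{V_i}$ is connected and has larger diameter than $V_i$, so it
lies in $O_i$. Hence $V_i^*$ is a cap with the same top as $V_i$, and it is disjoint
from $V\setminus\overline{V_i}$. For $k\ne i$, the connected set $V_i^*$ avoids
$\overline{V_k}\subset\overline{O_i}$ and contains $V_i\subset O_k$. So it lies in
$O_k$, and the domains $V_i^*$ are pairwise disjoint.

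Unlike $V_i$, the cap $V_i^*$ can be approximated from both sides. Take Jordan caps
$V_i^-\subset V_i^*\subset V_i^+$ with the same top. The rest of $\pa V_i^-$ is a curve
in $V_i^*$. The rest of $\pa V_i^+$ is a curve in $O_i$, close to the circle in the
uniformization of $O_i\cup\{\infty\}$. Both caps can be made arbitrarily close to
$V_i^*$ in the sense of Carath\'eodory. We choose them so that
$\prod_ip(V_i^+)/p(V_i^-)\ge1-\theta$.

\emph{Cutting off the fjords.} Let $\tilde V^\delta$ be $V^\delta$ with all edges in
the sets $B_i$ and in $F_\eps$ closed. By the maximum principle for $f_\delta-f$, each
component of $F_\eps$ reaches the boundary, and for small $\delta$ it does so away
from the top. Hence the cluster of the lid can reach $F_\eps$ only if the interface
visits it. A discrete cap is a close approximation. So Lemma \ref{lem:fjord},
\eqref{eq:arm} and \eqref{eq:closing} give
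\[
p(V^\delta)\ge p(\tilde V^\delta)-O(m\theta^c)-o(1).
\]
The domain $V_i^+$ contains all of $\overline{V_i}$ except the top. For small $\eps$,
the part of $\tilde V^\delta$ below the $i$-th lid is therefore a subgraph of a regular
approximation $V_i^{+,\delta}$ of $V_i^+$.

\emph{Replacing the pieces.} Replace each of these parts by a separate copy of
$V_i^{+,\delta}$, glued along the lid. The resulting graph $G^+$ need not embed in the
lattice, but it contains $\tilde V^\delta$. Thus $p(\tilde V^\delta)\ge p(G^+)$. Now
shrink each copy to a regular approximation $V_i^{-,\delta}$, and call the result
$G^-$. Apply Lemma \ref{lem:distort} to each copy in turn, with $\cD$ the event that
defines $p$ for that copy. This gives
\[
p(G^+)\ge p(G^-)\prod_{i=1}^m\frac{p(V_i^{+,\delta})}{p(V_i^{-,\delta})}.
\]
By the disjointness proved above, $G^-$ is a regular approximation of a planar Jordan
cap $V^\sharp$. Theorem \ref{thm:input} applies to every term on the right, and
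\[
\liminf p(V^\delta)\ge(1-\theta)\,p(V^\sharp)-O(m\theta^c).
\]
Finally, refine the division and let $\theta\to0$ fast enough. Then $V^\sharp$
eventually contains every compact subset of $V$. It also omits the interiors of the
sets $f(B_i)$, which come arbitrarily close to every point of $\pa V\setminus T$. So
$V^\sharp\to V$ in the sense of Carath\'eodory, and $p(V^\sharp)\to p(V)$.
\end{proof}

\begin{prop}\label{prop:stable}
Let $D^\delta$ converge, with $n\ge0$. Let $I$ be a closed arc inside a free arc, and
let $U$ be a neighborhood of $I$. If the edges of $K^\delta$ lie within distance $o(1)$
of $I$, then
\[
\frac{\PP_{D^\delta}(B\mid K^\delta)}{\PP_{D^\delta}(B)}\longrightarrow1,
\]
uniformly over nonempty events $B$ that depend on the edges outside $U$.
\end{prop}

\begin{proof}
Choose two points of the free arc in $U$, one on each side of $I$, and close their
$\theta$-neighborhoods. By \eqref{eq:tiny}, this changes both probabilities by factors
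$1+O(\theta^c)$. Join the two neighborhoods by a smooth lid in $U$ that passes above
$I$. The part of $D^\delta$ below the lid is a discrete cap $V^\delta\to V$. Closing a
layer of depth $o(1)$ that contains $K^\delta$ gives another discrete cap with the same
limit. By Proposition \ref{prop:cap} and monotonicity, the bound in Lemma
\ref{lem:distort} tends to zero. Now let $\theta\to0$.
\end{proof}

By a diagonal argument, the same conclusion holds for layers of fixed depth $\eps$, if
we first let $\delta\to0$ and then $\eps\to0$.

\begin{thm}\label{thm:one}
Let $n=1$, and let $D^\delta$ converge to $\Omega$, with interface $\gamma^\delta$. Then
$\varphi_\delta(\gamma^\delta)$ converges in law to SLE$_\kappa$ in $\D$. If the
approximation is close, then $\gamma^\delta$ converges jointly with it to the image of
this curve under $f$.
\end{thm}

\begin{proof}
The second claim follows from the first and Lemma \ref{lem:fjord}. Let
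$G^\delta\subset D^\delta$ be lattice polygons that approximate $f((1-\eps_\delta)\D)$,
with marked points near $f((1-\eps_\delta)y_i)$. If $\eps_\delta\to0$ slowly enough,
Theorem \ref{thm:input} shows that the image of their interface under $\varphi_\delta$
converges to SLE$_\kappa$. We obtain $G^\delta$ from $D^\delta$ by conditioning the layer
between them to be closed along the free arc and open along the wired arc. We impose
this conditioning in stages, and show that each stage moves the interface only slightly.

Fix $\theta>0$. Let $I$ be the free arc without the $\theta$-neighborhoods of the marked
points, and let $K^\delta$ be the part of the layer along $I$. For
$\eps\ll\eta\ll\theta$, let $L$ and $U$ be the $\eps$- and $\eta$-neighborhoods of $I$. By
Proposition \ref{prop:stable}, we can couple samples $\omega$ and $\omega'$ of
$\PP_{D^\delta}$ and $\PP_{D^\delta}(\,\cdot\mid K^\delta)$ so that they agree outside $L$
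with probability $1-o(1)$. The next two estimates hold for both samples.

First, with high probability, the edges in $L$ create no new connections in $U$ between
vertices on the cross-cut $\pa U\cap\D$. To see this, reveal the clusters of these
vertices in $U\setminus L$, in order along the cross-cut. By Lemma \ref{lem:rsw}, the
expected number of clusters that reach $L$ is at most $C(\theta,\eta)$. When such a cluster
has just been revealed, it is bounded on the unexplored side by a dual path from the
cross-cut to $L$. Extend this path by a shortest segment to a point $w\in I$. An open path
in $U$ from a later cluster to the present one must cross the segment. Before doing so, it
crosses the half-annulus around $w$ with radii $3\eps$ and $\eta/2$, on the unexplored side
of the dual path. That part of the half-annulus is sealed. By \eqref{eq:arm}, a new
connection has total probability at most $C(\theta,\eta)(\eps/\eta)^c$.

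Second, with high probability, no piece of the interface inside $U$ has diameter larger
than $\sqrt\eta$. The open path alongside such a piece would cross order $\eta^{-1/2}$
consecutive disjoint half-annuli with radii $2\eta$ and $4\eta$, centered on $I$. By Lemma
\ref{lem:rsw}, this has probability $O(\eta^{-1}e^{-c/\sqrt\eta})$.

On these events, the two interfaces make the same excursions outside $U$, in the same
order, and the pieces in between are small. Let $\delta\to0$, then $\eps\to0$, then
$\eta\to0$. We conclude that closing $K^\delta$ moves the interface by $o(1)$ in
probability. The new domains still converge to $\Omega$, and the dual argument applies to
the layer along the wired arc. What remains of the conditioning lies within $O(\theta)$ of
the marked points. By Lemma \ref{lem:marked} with $r=\sqrt\theta$, it moves the interface by
$O(\sqrt\theta)$, except with probability $O(\theta^{c/2})$. Let $\theta\to0$.
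\end{proof}

\begin{prop}\label{prop:restr}
Let $n=1$ and $G^\delta\to\Omega$. Let $\tilde G^\delta\to\Omega'$ be obtained by closing a
set $K$ of edges that stays at positive distance from the wired arc. Then
\[
\frac{\PP_{G^\delta}(N_1)}{\PP_{\tilde G^\delta}(N_1)}
=\frac{\PP_{G^\delta}(K)}{\PP_{G^\delta}(K\mid N_1)}
\longrightarrow\frac{H_1(\Omega')}{H_1(\Omega)} .
\]
\end{prop}

\begin{proof}
The equality is Bayes' formula. Let $T_\eta$ be the event that the interface stays within
$\eta$ of the wired arc. Then
\[
\frac{\PP_{\tilde G^\delta}(T_\eta)}{\PP_{G^\delta}(T_\eta)}
=\frac{\PP_{G^\delta}(K\mid T_\eta)}{\PP_{G^\delta}(K)} .
\]
Take the limit $\delta\to0$, and then $\eta\to0$ along continuity values. By Theorem
\ref{thm:one} and \eqref{eq:perturb}, the left side tends to $H_1(\Omega)/H_1(\Omega')$,
since the loop term vanishes as $\eta\to0$. Given an interface in $T_\eta$, the graph
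outside it is obtained from the free polygon $G^\delta|N_1$ by closing edges in a layer of
depth about $\eta$. So $\PP_{G^\delta}(K\mid T_\eta)/\PP_{G^\delta}(K\mid N_1)\to1$ in the
same limit, by Proposition \ref{prop:stable}.
\end{proof}

\section{The cascade}\label{sec:cascade}

We often drop the superscript $\delta$ from now on. For odd $k$, let $D_k$ be $D$
conditioned on $N_l$ for all odd $l\ne k$. Its only wired arc is $A_k$. Put
\[
Y(D)=\frac{\prod_{k\text{ odd}}\PP_{D_k}(N_k)}{\PP_D\big(\bigcap_{k\text{ odd}}N_k\big)},
\qquad Y_\alpha(D)=Y(D)\,\PP_D(\vartheta=\alpha).
\]
Thus $Y$ is a ratio of lattice partition functions, arranged so that the lattice-dependent
boundary factors cancel. We prove the following statement by induction.

\medskip\noindent
$(S_n)$\quad\emph{For every convergent sequence with $n$ wired arcs and every
$\alpha\in\LP_n$,}
\begin{equation}\label{eq:Y}
Y_\alpha(D^\delta)\longrightarrow
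q^{\frac12(|\pi(\alpha)|-n)}\frac{\cZ_\alpha(\Omega)}{\prod_{k\text{ odd}}H_k(\Omega)} .
\end{equation}
\emph{If the approximation is close, then the law of the interfaces given
$\vartheta=\alpha$ converges to $\QQ_\alpha$.}
\medskip

For $n=1$, we have $Y=1$, so $(S_1)$ is Theorem \ref{thm:one}. For the rest of this section,
let $n\ge2$ and fix an odd $j$. Let $L_j$ be the event that $\{j,j+1\}$ is a link of
$\vartheta$, that is, $A_j$ is connected to no other wired arc. By Lemma \ref{lem:rsw},
$\PP_D(L_j)$ is bounded below. On $L_j$, we denote the interface around $A_j$ by $\gamma$.

\begin{lem}\label{lem:near}
Let $G_\eta$ be the event that $\gamma$ stays at distance more than $\eta$ from the other
wired arcs. Then $\lim_{\eta\to0}\limsup_{\delta\to0}\PP_D(L_j\setminus G_\eta)=0$.
\end{lem}

\begin{proof}
Fix another wired arc $A_k$, and let $J$ be its closed second half in counterclockwise order.
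Explore the interface from $b^{(j,\delta)}$ until it first comes within $\eta$ of $J$. Join
its tip to the nearest point $w\in J$ by a segment. The segment cuts the unexplored domain in
two. Let $R$ be the part bounded by the open side of the interface, the segment, and the
counterclockwise boundary arc from $b^{(j,\delta)}$ to $w$. For a small fixed $r$, this
boundary arc meets the $r$-neighborhood of $w$ only in $A_k$.

On $L_j$, some dual path separates $A_j$ from $A_k$. It has an endpoint on a free arc in
$\pa R$, and it must cross the segment. So it crosses, inside $R$, the half-annulus around $w$
with radii $2\eta$ and $r$. This part of $R$ is sealed for dual paths. By the dual of
\eqref{eq:arm}, the conditional probability of $L_j$ is at most $C(\eta/r)^c$. For the first
half of $A_k$, use the same argument with the exploration from $b^{(j+1,\delta)}$, which on
$L_j$ traces the same curve.
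\end{proof}

\begin{prop}\label{prop:step}
Assume $(S_m)$ for all $m<n$. Then both conclusions of $(S_n)$ hold for every $\alpha$ that
contains the link $\{j,j+1\}$ with $j$ odd.
\end{prop}

\begin{proof}
Let $N'$ be the intersection of the events $N_k$ over odd $k\ne j$. Let $D\setminus\gamma$ be
the graph of unrevealed edges outside $\gamma$. The possible curves $\gamma$ on $L_j$ are
exactly the possible interfaces of $D_j$. By the domain Markov property,
\[
\PP_D(\gamma)\,\PP_{D\setminus\gamma}(N')=\PP_D(N')\,\PP_{D_j}(\gamma).
\]
Since $\PP_D(N'\cap N_j)=\PP_D(N')\PP_{D_j}(N_j)$, we can rewrite this as
\begin{equation}\label{eq:exact}
Y(D)\,\PP_D(\gamma)=\PP_{D_j}(\gamma)\,\Phi(\gamma),\qquad
\Phi(\gamma)=\frac{\prod_{k\ne j}\PP_{D_k}(N_k)}{\PP_{D\setminus\gamma}(N')},
\end{equation}
where $k$ runs over odd indices. The graph $D\setminus\gamma$ is obtained from $D|N_j$ by
closing edges, and $N'$ is decreasing. Hence $\Phi\le Y(D|N_j)$, which is bounded by
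$(S_{n-1})$. Summing \eqref{eq:exact} over $\gamma$ shows that $Y(D)\PP_D(L_j)$ is bounded.
Therefore $Y(D)$ is bounded too.

Let $\hat\alpha$ be $\alpha$ without the link $\{j,j+1\}$. Consider deterministic curves
$\gamma^\delta$ such that $\varphi_\delta(\gamma^\delta)$ converges uniformly to a curve that
avoids the other closed wired arcs. Define $\Omega_i$ and $\alpha_i$ from the limit curve, as
in \eqref{eq:cascade}. These domains have locally connected boundaries. We claim that
\begin{equation}\label{eq:pointwise}
\Phi(\gamma^\delta)\,\PP_{D\setminus\gamma^\delta}(\vartheta=\hat\alpha)\longrightarrow
q^{\frac12(|\pi(\alpha)|-n)}\,
\frac{\prod_i\cZ_{\alpha_i}(\Omega_i)}{\prod_{k\ne j}H_k(\Omega)} .
\end{equation}

The limit curve may touch a free arc that $\gamma^\delta$ only approaches. For each free arc
that it touches, close the $\theta$-neighborhood of one contact point, with
$\theta=\theta_\delta\to0$ slowly. By \eqref{eq:tiny}, this changes
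$\PP_{D\setminus\gamma^\delta}(N')$ by a factor $1+o(1)$. By \eqref{eq:arm} and
\eqref{eq:closing}, it changes the law of the remaining interfaces by $o(1)$ in total
variation. The wired arcs now lie in independent discrete polygons $D^{(i)}$, which converge to
the domains $\Omega_i$ and agree with $D$ near these arcs. Consequently,
\[
\Phi(\gamma^\delta)=(1+o(1))\prod_i\Big(Y(D^{(i)})\prod_{k:\,A_k\subset\pa D^{(i)}}
\frac{\PP_{D_k}(N_k)}{\PP_{(D^{(i)})_k}(N_k)}\Big).
\]
By Proposition \ref{prop:restr}, each ratio tends to $H_k(\Omega_i)/H_k(\Omega)$. The
probability of $\hat\alpha$ is $\prod_i\PP_{D^{(i)}}(\vartheta=\alpha_i)+o(1)$, with the product
equal to zero if a link is cut. If $D^{(i)}$ has $n_i$ wired arcs, then
$\sum_i(|\pi(\alpha_i)|-n_i)=|\pi(\alpha)|-n$. So \eqref{eq:pointwise} follows from the
induction hypothesis.

Now multiply \eqref{eq:exact} by $\PP_{D\setminus\gamma}(\vartheta=\hat\alpha)$ and sum over
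$\gamma$. Since $Y(D)$ is bounded, Lemma \ref{lem:near} shows that the curves outside $G_\eta$
contribute a quantity that vanishes as $\delta\to0$ and then $\eta\to0$. On $G_\eta$, for a
continuity value $\eta$, we use Theorem \ref{thm:one} for $D_j$, the Skorokhod representation,
\eqref{eq:pointwise} and bounded convergence. Letting $\eta\to0$, we get
\[
Y_\alpha(D)\longrightarrow
\frac{q^{\frac12(|\pi(\alpha)|-n)}}{\prod_{k\ne j}H_k(\Omega)}\,
\E\Big[\prod_i\cZ_{\alpha_i}(\Omega_i)\Big].
\]
Here we used that an SLE which touches another wired arc either separates two linked points or
hits a marked point, and the latter has probability zero. By \eqref{eq:cascade}, this is
\eqref{eq:Y}.

Finally, closeness passes from $D$ to $D_j$ and to the polygons $D^{(i)}$, since they agree with
$D$ near their marked points. Insert a bounded continuous function of all the interfaces into the
same sum. By the induction hypothesis, its conditional expectation given $\gamma^\delta$ and
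$\vartheta=\alpha$ converges to its expectation under $\bigotimes_i\QQ_{\alpha_i}$. The limit law is
therefore the one in the cascade description of $\QQ_\alpha$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Proposition \ref{prop:step} and its dual compare patterns within two classes: those with a link
around a wired arc, and those with a link around a free arc. For $n=2$, these classes are disjoint,
and one more argument is needed.

\begin{lem}\label{lem:two}
For $n=2$, in the notation of \eqref{eq:four},
\[
\frac{\PP_D(\vartheta=\alpha^*)}{\PP_D(\vartheta=\alpha)}\longrightarrow
\frac1{\sqrt q}\,\frac{\cZ_{\alpha^*}}{\cZ_\alpha}.
\]
\end{lem}

\begin{proof}
Write $\PP=\PP_D$, and put
\[
Y=Y(D)=\frac{\PP(N_1\cap N_3)}{\PP(N_1)\PP(N_3)},\qquad
Y^*=\frac{\PP(N_2\cap N_4)}{\PP(N_2)\PP(N_4)},\qquad
\lambda^\delta=\frac{Y}{Y^*}\,\frac{H_1H_3}{H_2H_4}.
\]
The events $N_2$ and $N_4$ both imply $\vartheta=\alpha^*$. Hence the product
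$Y^*\PP(\vartheta=\alpha^*)$ does not change when the two wired arcs are wired together, and the dual
of Proposition \ref{prop:step} applies to it. We obtain
\begin{equation}\label{eq:both}
Y\,\PP(\vartheta=\alpha)=\frac{\cZ_\alpha}{H_1H_3}(1+o(1)),\qquad
Y\,\PP(\vartheta=\alpha^*)=\lambda^\delta\frac{\cZ_{\alpha^*}}{H_1H_3}(1+o(1)).
\end{equation}
Pass to a subsequence along which $\lambda^\delta\to\lambda\in[0,\infty]$. We must show that
$\lambda=q^{-1/2}$.

We first check that $\lambda$ does not change when we close the region $K$ cut off by a smooth
cross-cut with both endpoints inside $A_2$. Denote the quantities for the new polygon by primes. We
have $Y=\PP(N_1\mid N_3)/\PP(N_1)$ and $Y^*=\PP(N_4\mid N_2)/\PP(N_4)$. Apply Proposition
\ref{prop:restr} to the first numerator and its dual to the second. With Bayes' formula for the
denominators, this gives
\[
\frac{Y'}{Y}=(1+o(1))\frac{H_1}{H_1'}\,\frac{\PP(K)}{\PP(K\mid N_1)},\qquad
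\frac{Y^{*\prime}}{Y^*}=(1+o(1))\frac{H_4}{H_4'}\,\frac{\PP(K)}{\PP(K\mid N_4)} .
\]
The polygons $D|N_1$ and $D|N_4$ each have one wired arc, with one-curve functions $H_3$ and $H_2$
respectively. Let $E$ and $\tilde E$ be the free polygons obtained from them by removing that arc.
Proposition \ref{prop:restr} gives
\[
\frac{\PP(K\mid N_1)}{\PP_E(K)}\to\frac{H_3'}{H_3},\qquad
\frac{\PP(K\mid N_4)}{\PP_{\tilde E}(K)}\to\frac{H_2'}{H_2}.
\]
The polygon $\tilde E$ is obtained from $E$ by closing edges within $o(1)$ of $A_3\cup A_4\cup A_1$.
So $\PP_{\tilde E}(K)/\PP_E(K)\to1$, by Proposition \ref{prop:stable}. Combining these limits,
\[
\frac{Y'/Y^{*\prime}}{Y/Y^*}\longrightarrow\frac{H_1H_3}{H_1'H_3'}\,\frac{H_2'H_4'}{H_2H_4},
\]
which says that $\lambda'=\lambda$.

The events $N_1$ and $N_3$ are decreasing, so $Y'\ge1$ by FKG. Adding the two relations
\eqref{eq:both} for the new polygon, we get
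\begin{equation}\label{eq:fkg}
\frac{\cZ'_\alpha}{H_1'H_3'}+\lambda\,\frac{\cZ'_{\alpha^*}}{H_1'H_3'}\ge1 .
\end{equation}
If $K$ comes close to $A_4$, the cross-ratio $z$ of the new polygon is arbitrarily small. Put
$s=8/\kappa-1$. Since $H_2'H_4'/(H_1'H_3')=(z/(1-z))^{2h}$ and $2h+2/\kappa=s$, formula
\eqref{eq:four} gives
\[
\frac{\cZ'_{\alpha^*}}{H_1'H_3'}=\frac{z^s}{F(1)}+o(z^s),\qquad
\frac{\cZ'_\alpha}{H_1'H_3'}=1-\frac1{\sqrt q}\,\frac{z^s}{F(1)}+o(z^s).
\]
For $\kappa>4$, we have $s\in(0,1)$, and the second expansion is Gauss's connection formula. Indeed,
the coefficient of $z^s$ in $F(1-z)$ is
\[
\frac{\Gamma(8/\kappa)\Gamma(1-8/\kappa)}{\Gamma(4/\kappa)\Gamma(1-4/\kappa)}
=\frac1{2\cos(4\pi/\kappa)}=-\frac1{\sqrt q}.
\]
For $\kappa=4$, we have $F=1$, $s=1$ and $g(1-z)=\sqrt{1-z}$, so the expansion holds as well. Letting
$z\to0$ in \eqref{eq:fkg} yields $\lambda\ge q^{-1/2}$.

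Now apply the same bound to $D^*$. Its measure is dual to the one with $A_1$ and $A_3$ wired together.
By \eqref{eq:reweight}, this wiring multiplies the odds of $\alpha^*$ against $\alpha$ by $q$. So the
constant for $D^*$ is $1/(q\lambda)$, and $1/(q\lambda)\ge q^{-1/2}$. Hence $\lambda=q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We complete the induction for $(S_n)$. Let $n\ge2$, assume $(S_m)$ for $m<n$, and put
\[
t_\alpha=\frac{\PP_D(\vartheta=\alpha)}{q^{|\pi(\alpha)|/2}\,\cZ_\alpha}.
\]
By Proposition \ref{prop:step}, $t_\alpha/t_{\alpha'}\to1$ if both patterns contain a link around a
wired arc. The same holds if both contain a link around a free arc. Indeed, for such patterns the dual
proposition says that the probabilities under the one-block wiring are asymptotically proportional to
$q^{(n+1-|\pi(\alpha)|)/2}\cZ_\alpha$. By \eqref{eq:reweight}, passing back to $\PP_D$ multiplies them
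by a constant times $q^{|\pi(\alpha)|}$.

Every planar pattern links two neighboring points, so it belongs to one of these two classes. For
$n\ge3$, the classes intersect, since some pattern contains both $\{1,2\}$ and $\{4,5\}$. For $n=2$,
Lemma \ref{lem:two} says that $t_{\alpha^*}/t_\alpha\to1$. Thus all the ratios $t_\alpha/t_{\alpha'}$
tend to one. Since the probabilities sum to one,
\begin{equation}\label{eq:final}
\PP_D(\vartheta=\alpha)\longrightarrow
\frac{q^{|\pi(\alpha)|/2}\cZ_\alpha}{\sum_{\alpha'}q^{|\pi(\alpha')|/2}\cZ_{\alpha'}} .
\end{equation}
We know \eqref{eq:Y} for one pattern, and \eqref{eq:final} extends it to all patterns. The conditional
law given $\vartheta=\alpha$ does not depend on the wiring. So Proposition \ref{prop:step} or its dual
gives the convergence of the curves for every $\alpha$. This proves $(S_n)$.

For a general wiring $\xi$, the density \eqref{eq:reweight} is a function of $\vartheta$ alone.
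Multiplying \eqref{eq:final} by it and normalizing gives \eqref{eq:prob}. The conditional laws given
$\vartheta$ are unchanged, so the interfaces converge to the stated mixture.
\end{proof}

\end{document}
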